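\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mint}{\mathbf{M}^{\mathrm{int}}}
\newcommand{\Mext}{\mathbf{M}^{\mathrm{ext}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist{itemsep=2pt,topsep=3pt}

\title{Sharp local comparison of intrinsic and extrinsic area\\ for minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.}
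Florit-Simon proved that the intrinsic and extrinsic area densities of a complete minimal immersion $\Sigma^d\to\R^N$ have the same limit at infinity. We prove an inequality on a single geodesic ball, with the best constant, of which this is the limiting case. If a geodesic ball of radius $R$ has $\Theta$ times the Euclidean area, we show that the two densities are comparable, on the component through the centre, up to a scale of order $R/\Theta$. This order is optimal. We deduce the sharp relation between intrinsic and extrinsic growth exponents, a compactness theorem under intrinsic area bounds alone, and the properness of complete embedded minimal surfaces in $\R^3$ with intrinsic area growth $O(R^2\log R)$.

\section{Introduction}

Let $i:\Sigma^d\to\R^N$, $d\ge2$, be a smooth minimal immersion of a connected manifold without boundary, equipped with the induced metric. We do not assume completeness. For $p\in\Sigma$ and $y\in\R^N$ write
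$$B_R^\Sigma(p):=\{x\in\Sigma:d_\Sigma(x,p)<R\},\qquad E_\rho(y):=i^{-1}\big(B^{\R^N}_\rho(y)\big),$$
and let $\Sigma_\rho(p)$ be the connected component of $E_\rho(i(p))$ that contains $p$. Thus $B^\Sigma_\rho(p)\subset\Sigma_\rho(p)\subset E_\rho(i(p))$. The \emph{intrinsic} and \emph{extrinsic area densities} are
$$\Mint_R(p):=R^{-d}|B_R^\Sigma(p)|\qquad\text{and}\qquad\Mext_R(p):=R^{-d}|E_R(i(p))|.$$
We put $\omega_d:=|B_1^{\R^d}|$. We call $B_R^\Sigma(p)$ an \emph{interior ball} if $B_s^\Sigma(p)$ has compact closure for every $s<R$. If $\Sigma$ is complete, all balls are interior. If $\Sigma$ is the interior of a complete manifold with boundary, the condition says that $R$ is at most the distance from $p$ to the boundary.

Florit-Simon \cite[Theorem 1.1]{Flo26} showed that, for complete $\Sigma$,
\begin{equation}\label{eq:FS}
\lim_{R\to\infty}\Mint_R(p)=\lim_{R\to\infty}\Mext_R(p),
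\end{equation}
and that $i$ is proper when this limit is finite. He points out that this comparison is only global. Our main results are the following two local statements, valid in all dimensions and codimensions.

\begin{theorem}\label{thm:area}
Let $B_R^\Sigma(p)$ be an interior ball. For all $y\in\R^N$, $\rho>0$ and $0<s\le R$,
\begin{equation}\label{eq:main}
\frac{|B_s^\Sigma(p)\cap E_\rho(y)|}{\rho^d}\le\frac{|B_R^\Sigma(p)|}{(R-s+\rho)^d}.
\end{equation}
\end{theorem}

For instance, the extrinsic density of $B^\Sigma_{R/2}(p)$ is at most $2^d\Mint_R(p)$, at every centre and every scale. For complete $\Sigma$, letting $R\to\infty$ and then $s\to\infty$ in \eqref{eq:main} gives \eqref{eq:FS}.

To use varifold theory one also needs a Euclidean ball in which the relevant piece of $\Sigma$ has no boundary. The second theorem provides one.

\begin{theorem}\label{thm:local}
Let $B_R^\Sigma(p)$ be an interior ball with $|B_R^\Sigma(p)|=\Theta\,\omega_dR^d<\infty$, and let
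$$0<\rho\le\frac{R}{70\,d^{3/2}\,\Theta}.$$
Then $\Sigma_\rho(p)\subset B^\Sigma_{10\sqrt d\,\Theta\rho}(p)$, the map $i:\Sigma_\rho(p)\to B_\rho^{\R^N}(i(p))$ is proper, and
\begin{equation}\label{eq:local}
\Mint_\rho(p)\le\frac{|\Sigma_\rho(p)|}{\rho^d}\le\Big(1+12\,d^{3/2}\,\frac{\Theta\rho}{R}\Big)\Mint_R(p).
\end{equation}
\end{theorem}

\begin{remark}
The proof in \cite{Flo26} obtains a chord-arc estimate at scales where $\Mint$ is almost constant. Looking for such a scale by the pigeonhole principle would give a local statement at radii $\rho\approx e^{-C\Theta}R$. We use instead the flow of the tangential part of the position vector, which scales area exactly as a Euclidean dilation does. Both theorems extend to bounded mean curvature; see Remark \ref{rmk:H}.
\end{remark}

For complete immersions, these estimates make the properness in \cite{Flo26} quantitative. They also apply when both sides of \eqref{eq:FS} are infinite.

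\begin{theorem}\label{thm:global}
Let $\Sigma$ be complete and $p\in\Sigma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lim_{R\to\infty}\Mint_R(p)=\Theta\,\omega_d<\infty$, then every $E_\rho(y)$ is covered by $\lfloor\Theta\rfloor$ intrinsic balls of radius $C(d,\Theta)\rho$. In particular, if $\Theta<2$ then $i$ is a bi-Lipschitz embedding.
\item If $\liminf_{R\to\infty}R^{-d-1}|B_R^\Sigma(p)|=0$, then every component of every $E_\rho(y)$ has compact closure.
\item If $|B_R^\Sigma(p)|=O(R^{d+\alpha})$ as $R\to\infty$, with $0\le\alpha<1$, then $|\Sigma_\rho(p)|=O\big(\rho^{\,d+\frac{\alpha}{1-\alpha}}\big)$ as $\rho\to\infty$.
\end{enumerate}
\end{theorem}

The next theorem says in what sense these results are optimal.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$. In the following statements all immersions are complete and minimal, and $C=C(d)$.
\begin{enumerate}[label=\textup{(\alph*)}]
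\item For any $0<\rho\le s\le R$, the ratio of the two sides of \eqref{eq:main} comes arbitrarily close to $1$ among immersions into $\R^{2d}$.
\item There is an immersion into $\R^{d+1}$ with $|B_R^\Sigma(p)|\le CR^{d+1}$ for $R\ge1$ and $|\Sigma_3(p)|=\infty$. For every $m\in\N$ there is one with $\Mint_R(p)\le Cm$ for all $R$ and $\Sigma_3(p)\not\subset B^\Sigma_{\pi m}(p)$.
\item For every $\alpha\in(0,1)$ there is an immersion into $\R^{d+2}$ with $|B_R^\Sigma(p)|=O(R^{d+\alpha})$ and
$$\liminf_{\rho\to\infty}\rho^{-d-\frac\alpha{1-\alpha}}|\Sigma_\rho(p)|>0.$$
\item For every function $\psi$ with $\psi(R)\to\infty$ as $R\to\infty$, there is a nonproper immersion $\R^d\to\R^{d+1}$ with $\Mint_R(p)\le\psi(R)$ for all large $R$ and $\Mext_2(p)=\infty$.
\end{enumerate}
\end{theorem}

By (b), the range $\rho\lesssim R/\Theta$ and the intrinsic radius $\Theta\rho$ in Theorem \ref{thm:local} are both optimal up to dimensional factors, and the growth condition in Theorem \ref{thm:global}(ii) is sharp. We do not determine the best dimensional factors. By (d), no growth bound weaker than the Euclidean one implies properness, so one has to pass to components in Theorem \ref{thm:global}(ii) and (iii).

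One motivation given in \cite{Flo26} is that no general compactness theory is available for minimal immersions with intrinsic area bounds. The next result is an intrinsic counterpart of Allard's compactness theorem \cite{All72}. It assumes nothing about stability, curvature or topology.

\begin{theorem}\label{thm:compact}
Let $R_0\in(0,\infty]$ and let $i_k:\Sigma_k^d\to\R^N$ be minimal immersions with $i_k(p_k)=0$. Suppose that, for each $R<R_0$, the balls $B_R^{\Sigma_k}(p_k)$ are interior for large $k$ and $\limsup_k|B_R^{\Sigma_k}(p_k)|<\infty$. Then a subsequence converges, in the pointed measured Gromov--Hausdorff sense on balls of radius less than $R_0$, to a space $(X,d_X,\mu,p)$, and the maps $i_k$ converge to a $1$-Lipschitz map $i:X\to\R^N$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item At every $x\in X$ we have $|i(x')-i(x)|/d_X(x',x)\to1$ as $x'\to x$.
\item Let $x_k\to x\in X$, let $s>0$ be small enough depending on $x$, and put $W=B^{\R^N}_{s/2}(i(x))$. For large $k$ the maps $i_k:B_s^{\Sigma_k}(x_k)\cap i_k^{-1}(W)\to W$ are proper. They converge as varifolds to a stationary integral varifold in $W$, whose weight is the restriction of $i_\#(\mu\llcorner B_s^X(x))$.
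\item $X$ is countably $\mathcal H^d$-rectifiable, and $\mu=\theta\,\mathcal H^d$ with $\theta\in\{1,2,\dots\}$ almost everywhere.
\end{enumerate}
\end{theorem}

Finally, in contrast with Theorem \ref{thm:sharp}(d), embedded surfaces in $\R^3$ remain proper beyond quadratic growth.

\begin{theorem}\label{thm:embedded}
Let $i:\Sigma^2\to\R^3$ be a complete injective minimal immersion. If $\liminf_{R\to\infty}R^{-3}|B_R^\Sigma(p)|=0$, then $i$ is proper or its image lies in a half-space. If
$$\int_1^\infty\frac{R\,dR}{|B_R^\Sigma(p)|}=\infty,$$
for instance if $|B_R^\Sigma(p)|=O(R^2\log R)$, then $i$ is proper.
\end{theorem}

We do not know whether the first hypothesis alone implies properness.

\medskip
Besides \cite{Flo26}, the closest earlier results are the following.
\begin{itemize}
\item The case $\rho=s$, $y=i(p)$ of \eqref{eq:main} is the monotonicity of $\Mint_R$. It goes back to a computation of Yau \cite[Section 7]{Yau75}; see also \cite[Appendix 2]{LMMV14}, \cite[Section 2]{MP22} and \cite[Lemma 2.1]{Flo26}.
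\item Brendle and Hung \cite{BH17} found the sharp lower area bound for minimal submanifolds through a prescribed point of a ball, and Zhu \cite{Zhu18} derived it from a monotonicity formula with moving centres. Lemma \ref{lem:offcentre} is an intrinsically localised version of their estimate.
\item Colding and Minicozzi \cite{CM08} proved a chord-arc estimate for embedded minimal disks in $\R^3$, with no area hypothesis, and deduced that complete embedded minimal surfaces of finite topology are proper. See \cite{MPR21} for finite genus and \cite{AM26} for embedded hypersurfaces in higher dimensions. Theorem \ref{thm:embedded} allows arbitrary topology.
\end{itemize}

\begin{remark}
In \cite{Flo26}, the identity \eqref{eq:FS} is applied to stable minimal hypersurfaces in $\R^7$ with bounded intrinsic density. Hong, Li and Wang \cite{HLW26} have since removed the area hypothesis from that application. The comparison itself has found further uses, for example in \cite{Ran26}.
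\end{remark}

\section{Proofs}

We write $v^\top$ and $v^\perp$ for the tangential and normal parts of a vector along $\Sigma$. Minimality enters through the identities
\begin{equation}\label{eq:div}
\dv_\Sigma(i^\top)=d,\qquad\dv_\Sigma(v^\top)=0\quad\text{for constant }v\in\R^N.
\end{equation}
If $B_R^\Sigma(p)$ is interior and $d_\Sigma(p,q)+t\le R$, then $B_t^\Sigma(q)$ is interior too.

We use three standard facts about the flow of a smooth, possibly time-dependent, vector field. A trajectory can be continued as long as it stays in a compact set. The flow between two given times is a diffeomorphism from its open domain onto its image. By Liouville's formula, its Jacobian is the exponential of the integral of the divergence along the trajectory.

\begin{lemma}[Intrinsic dilations]\label{lem:dilation}
Let $B_R^\Sigma(p)$ be interior, $y\in\R^N$ and $\lambda\ge1$. Then
$$\big|\{x\in\Sigma:\ d_\Sigma(p,x)+(\lambda-1)|i(x)-y|<R\}\big|\le\lambda^{-d}\,|B_R^\Sigma(p)|.$$
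\end{lemma}

\begin{proof}
Let $U$ be the set on the left, and let $x(t)$ be the trajectory of $Y=(i-y)^\top$ starting at $x\in U$. Since
$$\frac{d}{dt}|i(x(t))-y|^2=2|Y|^2\le2|i(x(t))-y|^2,$$
its speed satisfies $|Y|\le|i(x(t))-y|\le e^t|i(x)-y|$ for $t\ge0$. Hence, for $0\le t\le\log\lambda$,
$$d_\Sigma(p,x(t))\le d_\Sigma(p,x)+(\lambda-1)|i(x)-y|<R.$$
The trajectory therefore stays in a compact set and exists up to time $\log\lambda$. The flow at that time maps $U$ injectively into $B_R^\Sigma(p)$, and by \eqref{eq:div} its Jacobian equals $\lambda^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
For $\lambda=(R-s+\rho)/\rho$, the set in Lemma \ref{lem:dilation} contains $B_s^\Sigma(p)\cap E_\rho(y)$.
\end{proof}

\begin{remark}\label{rmk:lower}
Taking $\rho=s$ and $y=i(p)$ shows that $\Mint_s(p)\le\Mint_R(p)$. Letting $s\to0$, we recover the lower bound $|B_R^\Sigma(p)|\ge\omega_dR^d$ for every interior ball.
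\end{remark}

We next show that each point of $E_\rho(y)$ contributes almost the area of a flat disk to a larger ball about $y$, and does so within a controlled intrinsic distance. The moving centres in the proof are those of \cite{Zhu18}.

\begin{lemma}[Off-centre lower bound]\label{lem:offcentre}
Let $a,\rho>0$ and $q\in E_\rho(y)$, and suppose that $B^\Sigma_{a+2\rho}(q)$ is interior. Then
$$\big|B^\Sigma_{a+2\rho}(q)\cap E_{\sqrt{a^2+\rho^2}}(y)\big|\ge\omega_da^d.$$
\end{lemma}

\begin{proof}
Assume $y=0$ and put $v=i(q)$, so that $|v|<\rho$. For $\tau\in(0,1]$ let
$$w=i-(1-\tau)v,\qquad Y_\tau=\Big(\frac{w}{2\tau}-v\Big)^{\!\top}.$$
By \eqref{eq:div}, $\dv_\Sigma Y_\tau=d/(2\tau)$. Along a trajectory of $Y_\tau$ we have $w'=Y_\tau+v=w^\top/(2\tau)+v^\perp$. Therefore
$$(|w|^2)'=\frac{|w^\top|^2}{\tau}+2w^\perp\cdot v^\perp\le\frac{|w|^2}{\tau}+\tau\rho^2,\qquad\text{that is,}\qquad\Big(\frac{|w|^2}\tau\Big)'\le\rho^2.$$

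Fix a small $\tau_0>0$, and start the flow at time $\tau_0$ from the ball $U=B^\Sigma_{a\sqrt{\tau_0}-\tau_0\rho}(q)$. Initially $|w|\le|i-v|+\tau_0\rho<a\sqrt{\tau_0}$. At later times it follows that
$$|w|^2<\tau a^2+\tau^2\rho^2,\qquad|Y_\tau|\le\Big|\frac w{2\tau}-v\Big|\le\frac{a}{2\sqrt\tau}+\frac{3\rho}2.$$
Thus the trajectories stay within distance $a\sqrt{\tau_0}+a(1-\sqrt{\tau_0})+\frac32\rho=a+\frac32\rho$ of $q$, and they exist up to $\tau=1$. At that time $w=i$, so the image of $U$ lies in the set in the statement. By Remark \ref{rmk:lower}, this image has area $\tau_0^{-d/2}|U|\ge\omega_d(a-\sqrt{\tau_0}\,\rho)^d$. Let $\tau_0\to0$.
\end{proof}

\begin{lemma}[Packing]\label{lem:packing}
Let $B_R^\Sigma(p)$ be interior with $|B_R^\Sigma(p)|\le\Theta\,\omega_dR^d$, and let $L,a,\rho>0$ satisfy $L+a+2\rho\le R$. Suppose that $m$ points of $E_\rho(y)$ lie at distance at most $L$ from $p$ and at mutual distances at least $2(a+2\rho)$. Then
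$$m\le\Big(1+\frac{\rho^2}{a^2}\Big)^{d/2}\Big(1-\frac{L+2\rho}{R}\Big)^{-d}\,\Theta.$$
\end{lemma}

\begin{proof}
Put $s=L+a+2\rho$ and $\sigma=\sqrt{a^2+\rho^2}$. Lemma \ref{lem:offcentre} gives $m$ disjoint subsets of $B_s^\Sigma(p)\cap E_\sigma(y)$, each of area at least $\omega_da^d$. Since $R-s+\sigma\ge R-L-2\rho$, Theorem \ref{thm:area} yields
\[m\,\omega_da^d\le\sigma^d\,\frac{\Theta\,\omega_dR^d}{(R-L-2\rho)^d}.\qedhere\]
\end{proof}

Theorem \ref{thm:local} now follows by placing balls along a path, as in the usual proofs of diameter bounds (compare \cite{Top08}).

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $a=\sqrt d\,\rho$ and $L=10\sqrt d\,\Theta\rho$. Since $\Theta\ge1$ and $d\ge2$, we have $14\rho\le L\le R/(7d)$. In particular
$$L+a+2\rho\le R\qquad\text{and}\qquad\frac{d(L+2\rho)}R\le\frac8{49}<\frac16.$$

Suppose that $\Sigma_\rho(p)\not\subset B_L^\Sigma(p)$. Being connected, $\Sigma_\rho(p)$ then contains points $q_j$ with
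$$d_\Sigma(p,q_j)=5\sqrt d\,\rho\,j\le L,\qquad j=0,1,\dots,\lfloor2\Theta\rfloor.$$
Their mutual distances are at least $5\sqrt d\,\rho\ge2(a+2\rho)$. Lemma \ref{lem:packing} and Bernoulli's inequality give
$$2\Theta<\lfloor2\Theta\rfloor+1\le\Big(1+\frac1d\Big)^{d/2}\cdot\frac65\,\Theta\le\frac{6\sqrt e}5\,\Theta<2\Theta,$$
which is impossible. Hence $\Sigma_\rho(p)\subset B_L^\Sigma(p)$.

It follows that $\Sigma_\rho(p)$ has compact closure in $\Sigma$. It is also closed in $E_\rho(i(p))$, so it maps properly to $B_\rho^{\R^N}(i(p))$. The first inequality in \eqref{eq:local} holds because $B_\rho^\Sigma(p)\subset\Sigma_\rho(p)$. For the second, apply Theorem \ref{thm:area} with $s=L$ and use $dL/R\le1/7$:
\[\frac{|\Sigma_\rho(p)|}{\rho^d}\le\Big(1-\frac LR\Big)^{-d}\Mint_R(p)\le\Big(1+\frac76\cdot\frac{dL}R\Big)\Mint_R(p).\qedhere\]
\end{proof}

\begin{remark}\label{rmk:H}
Suppose that $\Sigma$ is not minimal, but that its mean curvature vector satisfies $|{\rm H}_\Sigma|\le h$ in $B_R^\Sigma(p)$. Both fields used above have the form $Z^\top$, and their divergence acquires the term $Z\cdot{\rm H}_\Sigma\ge-h|Z|$. Along trajectories, the integral of $|Z|$ is at most $R-s$ in the proof of Theorem \ref{thm:area}, and at most $a+2\rho$ in Lemma \ref{lem:offcentre}. Hence \eqref{eq:main} holds with a factor $e^{h(R-s)}$ on the right, and Lemma \ref{lem:packing} holds with a factor $e^{hR}$. Theorem \ref{thm:local} then holds with $e^{hR}\Theta$ and $e^{hR}\Mint_R(p)$ in place of $\Theta$ and $\Mint_R(p)$. By Nash's embedding theorem, this covers minimal submanifolds of compact Riemannian manifolds.
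\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:global}]
(i) Choose $K=K(d,\Theta)$ with $(1+K^{-2})^{d/2}\Theta<\lfloor\Theta\rfloor+1$. Apply Lemma \ref{lem:packing} with $a=K\rho$ and let $R\to\infty$. This shows that a finite subset of $E_\rho(y)$ with mutual distances at least $2(K+2)\rho$ has at most $\lfloor\Theta\rfloor$ elements. The balls of radius $2(K+2)\rho$ about a maximal such subset cover $E_\rho(y)$. If $\Theta<2$, one ball suffices. Taking $y=i(x)$ and $\rho\downarrow|i(x)-i(x')|$ then gives $d_\Sigma(x,x')\le4(K+2)|i(x)-i(x')|$.

(ii) By hypothesis, $R/\Mint_R(p)$ is unbounded. So for every $\rho$ there is an $R$ to which Theorem \ref{thm:local} applies, and $\Sigma_\rho(p)$ has compact closure. Any connected subset of $\Sigma$ with bounded image lies in some $\Sigma_\rho(p)$, as one sees by joining it to $p$ with a path.

(iii) Suppose $\Mint_R(p)\le A\omega_dR^\alpha$ for $R\ge1$. For large $\rho$, apply Theorem \ref{thm:local} with $R=(70d^{3/2}A\rho)^{1/(1-\alpha)}$. It gives $\rho^{-d}|\Sigma_\rho(p)|\le2A\omega_dR^\alpha$.
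\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
We use covers of a special Lagrangian submanifold of Harvey and Lawson \cite[III.3]{HL82}. Let $V=\{\vartheta\in\R^d:\sum_j\vartheta_j=0\}$ and $T_m=V/(V\cap2\pi m\Z^d)$. Give $T_m$ the flat metric $g_T$ induced by
$$\xi(\vartheta)=d^{-1/2}\big(e^{\sqrt{-1}\vartheta_1},\dots,e^{\sqrt{-1}\vartheta_d}\big)\in\CC^d.$$
Then $|T_m|\to\infty$ as $m\to\infty$. Let $\zeta:\R\to\CC$ parametrise the curve $\{\re\zeta^d=1,\ |\arg\zeta|<\frac\pi{2d}\}$ by arclength, with $\zeta(0)=1$. On $\Sigma=\R\times T_m$ put
$$i(t,\vartheta)=\eps\,\zeta(t/\eps)\,\xi(\vartheta).$$
This immersion is Lagrangian. The pullback of $dz_1\wedge\dots\wedge dz_d$ has constant phase, because $(\zeta^d)'$ is imaginary. Hence $i$ is minimal. Its metric is the complete metric $dt^2+\phi_\eps(t)^2g_T$, where $\phi_\eps(t)=\eps|\zeta(t/\eps)|=|i|$. As $\eps\to0$, $\phi_\eps(t)\to|t|$ locally uniformly.

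Take $y=0$ and $p=(s-\rho,0)$. Passing through the slice $\{t=0\}$ gives
$$d_\Sigma(p,(t,\vartheta))\le s-\rho+\eps\operatorname{diam}T_m+|t|.$$
So each point with $|t|<\rho$ belongs to $B_s^\Sigma(p)\cap E_\rho(0)$ for small $\eps$, and Fatou's lemma gives
$$\liminf_{\eps\to0}|B_s^\Sigma(p)\cap E_\rho(0)|\ge\tfrac2d|T_m|\rho^d.$$

For the upper bound, note that $B_R^\Sigma(p)\subset\{|t|<2R\}$, and fix $\eta>0$. Suppose that $(t,\vartheta)\in B_R^\Sigma(p)$ and $d_{T_m}(\vartheta,0)\ge R/\eta$. A path of length less than $R$ from $p$ to $(t,\vartheta)$ must meet $\{\phi_\eps<\eta\}$. For small $\eps$ it therefore passes through a point whose first coordinate lies in $(-2\eta,2\eta)$. Thus $s-\rho+|t|-4\eta<R$. The remaining values of $\vartheta$ form a set whose measure is bounded independently of $m$. Consequently
$$\limsup_{\eps\to0}|B_R^\Sigma(p)|\le\tfrac2d|T_m|(R-s+\rho+4\eta)^d+C(d,R,\eta).$$
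Divide the two estimates, let $m\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Consider the covers of the product of a catenoid with $\R^{d-2}$:
$$i(u,\vartheta,z)=\big(\sqrt{1+u^2}\cos\vartheta,\ \sqrt{1+u^2}\sin\vartheta,\ \operatorname{arsinh}u,\ z\big),\qquad p=(0,0,0).$$
The metric is $du^2+(1+u^2)d\vartheta^2+|dz|^2$, and $\Sigma_3(p)$ contains $\{|u|<c,\ |z|<c\}$ for some $c>0$.

If $\vartheta$ ranges over $\R$, this set has infinite area, while $|B_R^\Sigma(p)|\le(2R)^d\sqrt{1+R^2}$.

If $\vartheta$ ranges over $\R/2\pi m\Z$, then $|B_R^\Sigma(p)|\le2\pi m(2R)^{d-1}\sqrt{1+R^2}$. By monotonicity, $\Mint_R(p)\le Cm$ for all $R$. The point $(0,\pi m,0)\in\Sigma_3(p)$ is at distance $\pi m$ from $p$.
\end{proof}

In the two remaining parts it suffices to treat $d=2$, since one can then take the product with $\R^{d-2}$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
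Put $\beta=\frac1\alpha-1>0$ and $\nu=-\beta-\frac12$. Let $J_\nu$ be the Bessel function. The function $f(w)=\sqrt{\pi/2}\,w^{-\nu}J_\nu(w)$ is entire and even, and $f'(w)=-\sqrt{\pi/2}\,w^{-\nu}J_{\nu+1}(w)$. By Hankel's expansion \cite[\S7.21]{Wat44}, as $w\to\infty$ with $|\arg w|\le3\pi/4$,
\begin{align*}
f(w)&=w^\beta\Big(\cos\big(w+\tfrac{\beta\pi}2\big)+O\big(|w|^{-1}e^{|\im w|}\big)\Big),\\
f'(w)&=-w^\beta\Big(\sin\big(w+\tfrac{\beta\pi}2\big)+O\big(|w|^{-1}e^{|\im w|}\big)\Big).
\end{align*}
Choose $b\in\R$ such that $2b$ is neither a multiple of $\pi$ nor a difference of two zeros of $f'$. Then
$$i(w)=\big(f(w-b),f(w+b)\big)$$
is a holomorphic, hence minimal, immersion $\CC\to\CC^2$. Put $h(w)=(1+|w|)^\beta e^{|\im w|}$. The sum $|\cos(w-b)|+|\cos(w+b)|$ is comparable to $e^{|\im w|}$ on $\CC$. The expansions and the evenness of $f$ therefore give, on all of $\CC$,
$$c\,h\le|i'|\le Ch,\qquad c\,h\le1+|i|\le Ch.$$
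Here and below $c,C>0$ depend on $\beta$ and $b$. In particular $d_\Sigma(0,w)\ge c|w|^{1+\beta}$, so the metric is complete.

For $R\ge1$ we obtain $B_R^\Sigma(0)\subset\{|\re w|\le CR^\alpha,\ h\le CR\}$. Along each vertical half-line leaving the real axis, the derivative of $h^2$ is at least $2h^2$. So the integral of $h^2$ over the part of that half-line where $h\le CR$ is $O(R^2)$. Integrating in $\re w$ gives $|B_R^\Sigma(0)|=O(R^{2+\alpha})$.

For large $\rho$, the real segment $[0,c\rho^{1/\beta}]$ lies in $\Sigma_{\rho/2}(0)$ and reaches intrinsic distance at least $c\rho^{1+1/\beta}$ from $0$. It thus contains at least $c\rho^{1/\beta}$ points at mutual distances at least $\rho$. The intrinsic balls of radius $\rho/2$ about these points are disjoint and lie in $\Sigma_\rho(0)$. By Remark \ref{rmk:lower}, $|\Sigma_\rho(0)|\ge c\rho^{2+1/\beta}$, and $1/\beta=\alpha/(1-\alpha)$.
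\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(d)]
For an entire map $S=(P,Q):\CC\to\CC^2$ put
$$F_S(z)=\int_0^z\big(P^2-Q^2,\ \sqrt{-1}(P^2+Q^2),\ 2PQ\big),\qquad i_S=\re F_S.$$
If $S$ has no zero, then by the Weierstrass representation $i_S:\CC\to\R^3$ is a minimal immersion, with metric $g_S=\frac12|F_S'|^2|dz|^2=|S|^4|dz|^2$. Suppose in addition that $S$ is polynomial of degree at most $n$. Then $g_S$ is complete. Each coordinate of $F_S$ has degree at most $2n+1$ and modulus at most $\sqrt2R$ on the $g_S$-ball of radius $R$ about $0$. The area formula, applied to the three coordinates, gives
\begin{equation}\label{eq:poly}
|B^{g_S}_R(0)|\le3\pi(2n+1)R^2\qquad\text{for all }R>0.
\end{equation}

\emph{Step 1. For each $n$ there is a complex polynomial $H_n$ with $H_n(0)=1$ and $\int_0^1H_n(t)^2t^j\,dt=0$ for $0\le j\le2n$.}
The moment conditions are $2n+1$ homogeneous equations. They have a nonzero solution $G$ in the $(2n+2)$-dimensional complex space of polynomials of degree at most $2n+1$. Let $\bar G$ be the polynomial with the conjugate coefficients, and consider
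$$H=G+\eps+\sum_{k=0}^{2n}c_kt^{k+1}\bar G.$$
At $\eps=0$, $c=0$, the derivative of the moments of $H^2$ with respect to $c$ is the positive definite matrix $\big(2\int_0^1|G|^2t^{j+k+1}dt\big)_{j,k}$. The implicit function theorem gives a solution $H$ for every small $\eps$. Choose $\eps$ with $H(0)=G(0)+\eps\ne0$, and set $H_n=H/H(0)$.

\emph{Step 2. Returning to the unit ball.}
Let $S$ be polynomial of degree at most $n$, and for $a>0$ let $S^a(z)=H_n(z/a)S(z)$. By Step 1, $F_{S^a}(a)=0$. Also $S^a\to S$ locally uniformly as $a\to\infty$. The image of $S^a$ is a null set in $\CC^2$, so adding a suitable, arbitrarily small, constant removes all zeros. Thus $S$ can be approximated on any given disk by a zero-free polynomial map $\widetilde S$, of degree at most $n+\deg H_n$, such that $|i_{\widetilde S}(a)|<1$ at a point $a$ as large as we wish.

\emph{Step 3. Iteration.}
Define $n_0=0$ and $n_{k+1}=n_k+\deg H_{n_k}$. Choose $R_k\uparrow\infty$ such that $\psi(R)\ge48\pi(2n_k+1)$ for $R\ge R_k$. Start from $S_0=(1,0)$ and $a_0=0$. Suppose that $S_k$ is zero-free of degree at most $n_k$, and that $|i_{S_k}(a_k)|<1$. Choose a closed disk $D_k$ about $0$, of radius at least $k$, that contains the previous disks, the point $a_k$, and $B^{g_{S_k}}_{2R_{k+1}}(0)$. Choose $\eta_k>0$, with $\eta_k\le\eta_{k-1}/2$ if $k\ge1$, so small that every entire $S$ with $|S-S_k|\le\eta_k$ on $D_k$ satisfies
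\begin{equation}\label{eq:close}
\tfrac14g_{S_k}\le g_S\le4g_{S_k}\ \text{ on }D_k,\qquad|i_S(a_k)|<1.
\end{equation}
Step 2 provides $S_{k+1}$ and $a_{k+1}\ge k+1$ with $|S_{k+1}-S_k|\le\eta_k/2$ on $D_k$.

The maps $S_k$ converge locally uniformly to an entire map $S$, which satisfies \eqref{eq:close} for every $k$. In particular $S$ has no zero, and $B_R^{g_S}(0)\subset B_{2R}^{g_{S_k}}(0)\subset D_k$ for $R\le R_{k+1}$. Hence $g_S$ is complete. For $R_k\le R\le R_{k+1}$, \eqref{eq:poly} gives
$$|B_R^{g_S}(0)|\le48\pi(2n_k+1)R^2\le\psi(R)R^2.$$
The divergent sequence $a_k$ is mapped into the unit ball, so $i_S$ is not proper. The intrinsic unit balls about a subsequence are disjoint, so $|E_2(0)|=\infty$ by Remark \ref{rmk:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
By Remark \ref{rmk:lower} and the area bounds, for each $R<R_0$ the closed balls of radius $R$ about $p_k$ are uniformly totally bounded for large $k$. We apply Gromov's compactness theorem, the Arzel\`a--Ascoli theorem, weak compactness of measures and a diagonal argument. This gives a subsequence and a limit $(X,d_X,\mu,p,i)$, where $X$ is the union of its compact balls of radius $R<R_0$ about $p$. The convergence has the following meaning. For each $R<R_0$, the closed $R$-balls embed isometrically in a common compact metric space, where they converge in the Hausdorff sense and $p_k\to p$. We have $i_k(x_k)\to i(x)$ whenever $x_k\to x$. The area measures converge to $\mu$ against continuous functions supported at distance less than $R$ from $p$.

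Let $x\in X$ and $R<R_0-d_X(p,x)$. Mass is lower semicontinuous on open sets and upper semicontinuous on compact sets. So Theorem \ref{thm:area} and Remark \ref{rmk:lower} pass to the limit: for $0<s<R$ and $\rho>0$,
\begin{equation}\label{eq:limit}
\frac{\mu\big(B_s^X(x)\cap E_\rho(i(x))\big)}{\rho^d}\le\frac{\mu(B_R^X(x))}{(R-s+\rho)^d},\qquad\mu(B_R^X(x))\ge\omega_dR^d.
\end{equation}
Here $E_\rho$ denotes preimages under the limit map. In particular $\mu(B_r^X(x))/(\omega_dr^d)$ decreases to a limit $\theta(x)\in[1,\infty)$ as $r\downarrow0$.

(i) This step adapts the pinching idea of \cite[Lemma 2.3]{Flo26}. Given $\eps\in(0,\frac12)$, choose $R$ and then $s$ so small that $\mu(B_R^X(x))<\omega_d(\theta(x)+\eps^d)(R-s)^d$. Suppose that $r=d_X(x',x)\in(0,s/2)$ and $|i(x')-i(x)|\le(1-2\eps)r$. Put $\rho=(1-\eps)r$. Then $B_\rho^X(x)$ and $B^X_{\eps r}(x')$ are disjoint subsets of $B_s^X(x)\cap E_\rho(i(x))$. By \eqref{eq:limit},
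$$\theta(x)\rho^d+\eps^dr^d\le(\theta(x)+\eps^d)\rho^d,$$
which is false. As $i$ is $1$-Lipschitz, (i) follows.

(ii) Consider any ball $B=B_s^X(x)$ with $s<R_0-d_X(p,x)$, and let $x_k\to x$. Define the open set
$$W_B=\R^N\setminus i\big(\{d_X(x,\cdot)=s\}\big),$$
and let $W\Subset W_B$ be open. There is $\eta>0$ such that, for large $k$, no point with $|d_{\Sigma_k}(x_k,\cdot)-s|\le\eta$ is mapped into $\overline W$, and likewise in $X$. Otherwise a limit of such points would lie at distance $s$ from $x$ and be mapped into $\overline W$.

Hence $i_k:B_s^{\Sigma_k}(x_k)\cap i_k^{-1}(W)\to W$ is proper. It defines a stationary integral varifold in $W$, of uniformly bounded mass. Using a cutoff in the distance that drops from $1$ to $0$ inside $(s-\eta,s+\eta)$, we see that the weights converge in $W$ to $i_\#(\mu\llcorner B)$. By Allard's compactness theorem \cite[6.4]{All72}, every subsequence has a further subsequence converging to a stationary integral varifold. An integral varifold is determined by its weight, so the whole sequence converges. Exhausting $W_B$, we obtain a stationary integral varifold $V_B$ in $W_B$ with weight $i_\#(\mu\llcorner B)$. By (i), $B_{s/2}^{\R^N}(i(x))\Subset W_B$ for small $s$, which proves (ii).

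(iii) Let $B$ range over the balls as above with rational radius and centre in a countable dense set. Write $\bar B$ for the corresponding closed ball, and put
$$A_B=\big\{x\in B:\ |i(x')-i(x)|\ge\tfrac12d_X(x',x)\ \text{ for all }x'\in\bar B\big\}.$$
By (i), these countably many Borel sets cover $X$. The map $i$ is bi-Lipschitz on $A_B$, and $i(A_B)\subset W_B$. For $x\in A_B$, (i) also gives, as $\rho\to0$,
$$B_\rho^X(x)\subset B\cap E_\rho(i(x))\subset B^X_{(1+o(1))\rho}(x).$$
So the density of $V_B$ at $i(x)$ equals $\theta(x)\ge1$. The set where an integral varifold has density at least $1$ is countably $\mathcal H^d$-rectifiable. Hence so are $A_B$ and $X$. The density of $V_B$ is an integer at $i_\#(\mu\llcorner B)$-almost every point of $W_B$, so $\theta$ is an integer $\mu$-almost everywhere.

Finally, by \eqref{eq:limit}, $\mu$ is locally Ahlfors $d$-regular, and therefore locally comparable to $\mathcal H^d$. Kirchheim's theorem \cite{Kir94} states that, in a rectifiable metric space of locally finite measure, $\mathcal H^d(B_r^X(x))/(\omega_dr^d)\to1$ as $r\to0$ for almost every $x$. Lebesgue differentiation now gives $\mu=\theta\mathcal H^d$.
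\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedded}]
Assume the first hypothesis, and suppose that $i$ is not proper. After a translation there is a divergent sequence $q_j\in\Sigma$ with $i(q_j)\to0$. We place a stable surface between two sheets of $\Sigma$, following the barrier method of \cite{HM90}.

Let $\rho$ be a large regular value of $|i|$, and write $B_\rho=B_\rho^{\R^3}(0)$. By Theorem \ref{thm:global}(ii), the components of $i^{-1}(\overline{B_\rho})$ are compact. We identify them with their images. These are pairwise disjoint, properly embedded surfaces in $\overline{B_\rho}$, and each divides the ball into two sides. Each component contains only finitely many $q_j$, so two different components meet $B_{1/\rho}$. Let $\Gamma$ be the union of these two and of the component $\Gamma_0$ containing $p$. There is a closed segment $\sigma\subset B_{1/\rho}$ whose endpoints lie on different components $\Gamma',\Gamma''$ of $\Gamma$ and whose interior misses $\Gamma$. Let $U$ be the component of $B_\rho\setminus\Gamma$ containing the interior of $\sigma$, and let $A$ be the side of $\Gamma'$ that does not contain $U$.

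Let $\Omega$ minimise the perimeter in $B_\rho$ among sets with $A\subset\Omega\subset A\cup\overline U$. Inside $B_\rho$, the two obstacles are bounded by different components of $\Gamma$. These are smooth minimal surfaces, so each obstacle minimises perimeter in small balls. By the inequality $P(F\cup G)+P(F\cap G)\le P(F)+P(G)$, a competitor for $\Omega$ in a small ball can therefore be made admissible without increasing its perimeter. So $\Omega$ minimises perimeter in small balls without constraint. Hence $S_\rho=\partial\Omega\cap B_\rho$ is a smooth, two-sided, properly embedded minimal surface, contained in $\overline U$.

By the maximum principle, each component of $S_\rho$ is disjoint from $\Gamma$ or contained in it. In either case, compactly supported normal variations towards at least one side are admissible. The second variation takes the same value on $f$ and $|f|$, so $S_\rho$ is stable. Moreover $S_\rho$ meets $\sigma$, since every neighbourhood of $\sigma$ meets both $A$ and the complement of $A\cup\overline U$.

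By Schoen's curvature estimate for two-sided stable minimal surfaces \cite{Sch83}, $|\mathrm{II}_{S_\rho}|\le C/\rho$ in $B_{\rho/2}$, with $C$ universal. So along a sequence $\rho\to\infty$, larger and larger graphical pieces of $S_\rho$ converge locally smoothly to a plane $\Pi$ through $0$. Suppose that $\Sigma$ has points on both sides of $\Pi$. The height over $\Pi$ is then a harmonic function on $\Sigma$ that changes sign. Its critical points are isolated and its zeros are not, so $\Sigma$ crosses $\Pi$ transversally somewhere. For large $\rho$ in the sequence, $S_\rho$ then crosses $\Gamma_0$ transversally. This is impossible, since $S_\rho\subset\overline U$ lies on one side of $\Gamma_0$. Hence $i(\Sigma)$ lies in a half-space.

Finally, the integral condition implies the first hypothesis. It also implies that $\Sigma$ is parabolic, so that nonnegative harmonic functions on $\Sigma$ are constant \cite[Section 7]{Gri99}. If $i$ were not proper, the height over $\Pi$ would therefore be constant. By completeness $\Sigma$ would be a plane, which is proper.
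\end{proof}

\end{document}
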